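\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\EE}{\mathbb E}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mf}{\mathcal F}
\newcommand{\mo}{\mathcal O}
\newcommand{\ms}{\mathcal S}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary proof of stability for intersecting families\\ of polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 This paper gives a short proof of Adriaensen's stability theorem for intersecting families of polynomials.
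 Consider the polynomials of degree at most $k \geq 3$ over $\fq$, evaluated on $\fq \cup \{\infty\}$.
 A family of them is \emph{intersecting} if their graphs pairwise meet, and the polynomials whose graph contains a given point form a \emph{star}.
 The theorem says that an intersecting family with at least $\frac1{\sqrt2} q^k + \sigma_k q^{k-1}$ members lies in a star, where $\sigma_k$ depends only on $k$.
 We derive it from polynomial interpolation, one second moment computation, and inclusion-exclusion.

 The argument shows more: every intersecting family, whatever its size, has all but at most $100 k^6 q^{k-1}$ of its members in a single star.
 From this we also deduce an exact Hilton-Milner theorem for $q \geq 101 k^8$, which answers a question of Adriaensen for large $q$.
\end{abstract}

\paragraph{Keywords:} Erd\H os-Ko-Rado theorem, Hilton-Milner theorem, Stability, Polynomials, Second moment method.

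\paragraph{MSC:} 05D05, 05D40, 11T06.

\section{Introduction}

The purpose of this paper is to give a simple proof of Theorem~\ref{Thm:Main}, the main theorem of \cite{Adr25}.
The Introduction has three parts.
The first recalls the classical background, the second describes what is known for polynomials and states our results, and the third outlines the proof and compares it with earlier work.

\subsection{Classical intersection problems}

A family of sets is \emph{intersecting} if no two of its members are disjoint.
By the theorem of Erd\H os, Ko and Rado \cite{EKR}, for $n > 2k$ an intersecting family of $k$-subsets of an $n$-set is never larger than a \emph{star}, the family of all $k$-subsets containing a given element.
Stability results describe how close other intersecting families must be to a star.
Hilton and Milner \cite{HM} found the largest intersecting families that lie in no star.
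Work of Frankl \cite{Frankl} and of Dinur and Friedgut \cite{DF} shows that if $k$ is small compared to $n$, then every intersecting family lies in a star after removing $\mo\big(\binom{n-2}{k-2}\big)$ sets.
We will prove statements of both kinds for polynomials.

\subsection{Intersection problems for polynomials}

Let $q$ be a prime power, and let $V = \fq[X]_{\leq k}$ be the space of polynomials of degree at most $k$ over $\fq$.
Families in which any two polynomials agree somewhere on $\fq$ were studied by Adriaensen and by Aguglia, Csajb\'ok and Weiner.

\begin{res}
 \label{Res:Affine}
 Let $2 \leq k < q$, and suppose that any two members of $\mf \subseteq V$ agree at some element of $\fq$.
 In each of the following cases, there are $x, \alpha \in \fq$ with $f(x) = \alpha$ for all $f \in \mf$.
 \begin{enumerate}
  \item \textnormal{\cite{Adr22b}} $|\mf| \geq q^k$.
  \item \textnormal{\cite{Adr22a}} $k = 2$ and $|\mf| \geq \frac1{\sqrt2} q^2 + 2\sqrt2 q + 8$.
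  \item \textnormal{\cite{ACW}} $|\mf| > q^k - q^{k-1}$, and either $q \geq 53$ is odd or $q \geq 8$ is even.
 \end{enumerate}
\end{res}

For polynomials in several variables, the intersecting families of maximum size were recently classified by Asgarli, Csajb\'ok and Yip \cite{ACY}.

We work in the setting of \cite{Adr25}, where agreement at infinity also counts.
Write $\Omega = \fq \cup \{\infty\}$, and for $f \in V$ let $f(\infty)$ be the coefficient of $X^k$ in $f$.
We identify $V$ with the space $\fq[X,Y]_k$ of homogeneous polynomials of degree $k$ by sending $F$ to $f(X) = F(X,1)$.
Then $f(\infty) = F(1,0)$, so $\Omega$ plays the role of the projective line.

\begin{df}
 A \emph{point} is a pair $P = (x,\alpha) \in \Omega \times \fq$, and $f \in V$ \emph{goes through} $P$ if $f(x) = \alpha$.
 The \emph{star} $\ms_P$ is the set of all polynomials through $P$.
 Two polynomials \emph{intersect} if they go through a common point, and a family is \emph{intersecting} if its members pairwise intersect.
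\end{df}

The following theorem is due to Adriaensen, who proved it with an unspecified constant $\sigma_k$ in place of $100k^6$.

\begin{thm}[{cf.\ \cite[Theorem 1.7]{Adr25}}]
 \label{Thm:Main}
 Let $k \geq 3$ and let $q$ be any prime power.
 If $\mf \subseteq \fq[X,Y]_k$ is intersecting and $|\mf| \geq \frac1{\sqrt2} q^k + 100 k^6 q^{k-1}$, then $\mf$ lies in a star.
\end{thm}

We reach it through a statement that assumes nothing about the size of $\mf$.

\begin{thm}
 \label{Thm:Structure}
 Let $k \geq 3$ and let $q$ be any prime power.
 If $\mf \subseteq \fq[X,Y]_k$ is intersecting, then there is a point $P$ with $|\mf \setminus \ms_P| \leq 100 k^6 q^{k-1}$.
\end{thm}

With little extra effort, this gives the exact threshold for large $q$.
Given a point $P$ and a polynomial $g \notin \ms_P$, take $g$ together with the members of $\ms_P$ that intersect it.
The resulting intersecting family is said to be of \emph{Hilton-Milner type}.
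Put
\[
 m_k(q) = \sum_{j=1}^k (-1)^{j-1} \binom qj q^{k-j}.
\]

\begin{thm}
 \label{Thm:HM}
 Let $k \geq 3$ and $q \geq 101 k^8$.
 The largest intersecting families in $\fq[X,Y]_k$ that lie in no star are exactly the families of Hilton-Milner type, and they have $m_k(q) + 1$ members.
\end{thm}

In particular, for fixed $k$ the constant $\frac1{\sqrt2}$ can be lowered to $\sum_{j=1}^k \frac{(-1)^{j-1}}{j!}$, and no further.
This answers the first question of \cite[Problem 6.1]{Adr25}, and Theorem~\ref{Thm:HM} answers the second one for large $q$.

\subsection{Overview of the proof and the paper}

The proof in \cite{Adr25} is spectral.
It computes the eigenvalues of a Cayley graph and of a related bipartite graph, and applies the expander mixing lemma.
To estimate these eigenvalues, it needs the weight distribution of MDS codes and an induction on normal rational curves, whose base case comes from the incidence tables of the twisted cubic \cite{BDMP}.
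We use none of these tools.

Our proof rests on one proposition, applied twice.
Call a point \emph{heavy} for a family $\ma$ if more than a certain constant proportion of $\ma$ goes through it.
\begin{enumerate}
 \item Proposition~\ref{Prop:Heavy} says that if $\ma$ is not too small, then only $\mo(q^{k-1})$ polynomials $g$ intersect all members of $\ma$ while avoiding its heavy points.
 Informally, let $N$ be the number of points that $g$ shares with a random member of $\ma$.
 If $g$ avoids the heavy points, then apart from $\mo(q^{k-1})$ exceptional $g$, the mean and the variance of $N$ are both close to $1$.
 But if $1 \leq N \leq k$, a mean close to $1$ forces a variance close to $0$.
 \item Taking $\ma = \mf$ shows that a large intersecting family $\mf$ has a heavy point $P$.
 \item The only heavy point of $\ma = \mf \cap \ms_P$ is $P$, so only $\mo(q^{k-1})$ members of $\mf$ avoid $P$.
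\end{enumerate}
Theorem~\ref{Thm:Main} follows, because a polynomial outside $\ms_P$ intersects at most about two thirds of $\ms_P$.

This last step, and the general plan of first locating a star and then bounding the part of $\mf$ outside it, are taken from \cite{Adr22a, Adr25}.
The ingredients of Step 1 also have precedents.
Studying the cross terms in the square of a function of degree one is familiar from the Friedgut-Kalai-Naor theorem \cite{FKN}.
Ellis, Filmus and Friedgut \cite{EFF} used moments of such a function to find a star containing much of an intersecting family of permutations.
Testing intersection sizes against a polynomial of low degree goes back at least to Delsarte \cite{Delsarte}.
No result from these works is used in our proofs.

Section~\ref{Sec:Prel} records what we need about polynomials, and Section~\ref{Sec:Heavy} carries out Step 1.
Theorems~\ref{Thm:Structure} and~\ref{Thm:Main} are proved in Section~\ref{Sec:Stab}.
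Theorem~\ref{Thm:HM}, which they do not depend on, is proved in Section~\ref{Sec:HM}.
Section~\ref{Sec:Conclusion} lists two open problems.

\section{Preliminaries}
 \label{Sec:Prel}

Fix $k \geq 3$ and write
\[
 c = 10 k^3.
\]
If $q \leq c$, then $|V| = q^{k+1} \leq 100 k^6 q^{k-1}$, and Theorems~\ref{Thm:Main} and~\ref{Thm:Structure} hold trivially.
We therefore assume from now on that $q > c$.
The only property of polynomials that our proofs use is interpolation.

\begin{lm}
 \label{Lm:Interpolation}
 \begin{enumerate}
  \item Two distinct members of $V$ agree in at most $k$ elements of $\Omega$.
  \item Given $j \leq k+1$ points with distinct first coordinates, exactly $q^{k+1-j}$ members of $V$ go through all of them.
 \end{enumerate}
\end{lm}

\begin{proof}
 A non-zero $f \in V$ has at most $k$ zeros in $\fq$, and at most $k-1$ if $f(\infty) = 0$.
 This gives (1).
 Hence, evaluation at any $k+1$ elements of $\Omega$ is an injective, and thus bijective, map $V \to \fq^{k+1}$.
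 This gives (2).
\end{proof}

In particular, two distinct stars share at most $q^{k-1}$ polynomials.
Moreover, since $k \geq 3$, the values of a uniformly random $g \in V$ at any four distinct elements of $\Omega$ are independent and uniform on $\fq$.

\section{Heavy points}
 \label{Sec:Heavy}

In this section, we bound the second moment of certain functions attached to a family $\ma \subseteq V$, and use this to control the polynomials that intersect all members of $\ma$.

\subsection{A second moment bound}

For $x \in \Omega$ and $f, g \in V$, define
\[
 e_x(f,g) = \begin{cases} 1 - \frac1q & \text{if } f(x) = g(x), \\ -\frac1q & \text{otherwise,} \end{cases}
 \qquad \text{and} \qquad
 s(f,g) = \sum_{x \in \Omega} |e_x(f,g)|.
\]
We have $s(g,g) < q$, and $s(f,g) \leq k+2$ for $f \neq g$ by Lemma~\ref{Lm:Interpolation} (1).
Thus, if $|\ma| \geq q^2$ and $f$ is uniformly random in $\ma$, then for every fixed $g \in V$,
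\begin{equation}
 \label{Eq:s}
 \EE\big[s(f,g)^2\big] \leq (k+2)^2 + \frac{q^2}{|\ma|} \leq 4k^2.
\end{equation}
Below, sums over $x \neq y$ run over the ordered pairs of distinct elements of $\Omega$.

\begin{lm}
 \label{Lm:Moment}
 Let $\ma \subseteq V$ with $|\ma| \geq q^2$.
 Let $(f_1,f_2)$ be a random pair in which $f_1$ and $f_2$ are each uniform on $\ma$, but not necessarily independent.
 For $g \in V$, put
 \[
  R(g) = \EE \sum_{x \neq y} e_x(f_1,g) \, e_y(f_2,g).
 \]
 Then $\sum_{g \in V} R(g)^2 \leq 8 k^2 q^{k-1}$.
\end{lm}

\begin{proof}
 Write $\EE_g$ for the average over all $g \in V$.
 The number $e_x(f,g)$ depends on $g$ only through $g(x)$, and for all $f, h \in V$,
 \begin{equation}
  \label{Eq:Cov}
  \EE_g[e_x(f,g)] = 0, \qquad
  \EE_g[e_x(f,g) \, e_x(h,g)] = \Pr_g[f(x) = g(x) = h(x)] - \frac1{q^2} = \frac{e_x(f,h)}q.
 \end{equation}
 Let $(h_1,h_2)$ be an independent copy of $(f_1,f_2)$.
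 Then
 \[
  \EE_g\big[R(g)^2\big] = \EE \sum_{x \neq y} \, \sum_{x' \neq y'} \EE_g \big[ e_x(f_1,g) \, e_y(f_2,g) \, e_{x'}(h_1,g) \, e_{y'}(h_2,g) \big].
 \]
 Each term involves the values of $g$ at no more than four elements of $\Omega$, and these values are independent.
 If $\{x,y\} \neq \{x',y'\}$, then $x$ or $y$ occurs in only one factor, and the term vanishes.
 Applying (\ref{Eq:Cov}) to the terms with $(x',y') = (x,y)$ or $(x',y') = (y,x)$, we find
 \begin{align*}
  \EE_g\big[R(g)^2\big]
  &= \frac1{q^2} \, \EE \sum_{x \neq y} \big( e_x(f_1,h_1) \, e_y(f_2,h_2) + e_x(f_1,h_2) \, e_y(f_2,h_1) \big) \\
  &\leq \frac1{q^2} \, \EE \big[ s(f_1,h_1) \, s(f_2,h_2) + s(f_1,h_2) \, s(f_2,h_1) \big].
 \end{align*}
 Since $f_i$ is uniform on $\ma$ and independent of $h_j$, (\ref{Eq:s}) gives $\EE[s(f_i,h_j)^2] \leq 4k^2$ for all $i$ and $j$.
 By the Cauchy-Schwarz inequality, $\EE_g[R(g)^2] \leq 8k^2/q^2$.
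 Now multiply by $|V| = q^{k+1}$.
\end{proof}

\subsection{Intersecting a family while avoiding its heavy points}

\begin{df}
 A point $P$ is \emph{heavy} for $\ma \subseteq V$ if $|\ma \cap \ms_P| > |\ma|/c$.
\end{df}

\begin{prop}
 \label{Prop:Heavy}
 Let $\ma \subseteq V$ with $|\ma| \geq c q^2$.
 Let $\mb$ be the set of all $g \in V$ that intersect every member of $\ma$, but go through no heavy point of $\ma$.
 Then $|\mb| \leq c^2 q^{k-1}$.
\end{prop}

\begin{proof}
 Let $R_1$ be the function from Lemma~\ref{Lm:Moment} with $f_1 = f_2$, and $R_2$ the one with $f_1$ and $f_2$ independent.
 Fix $g \in \mb$, let $f$ be uniformly random in $\ma$, and abbreviate $e_x(f,g)$ to $e_x$.
 Let $N$ be the number of $x \in \Omega$ with $f(x) = g(x)$, and put $L = \sum_x e_x = N - 1 - \frac1q$.
 Then
 \[
  R_1(g) = \EE[L^2] - \sum_x \EE[e_x^2], \qquad
  R_2(g) = \EE[L]^2 - \sum_x \EE[e_x]^2.
 \]

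 First, we use that $g$ intersects every member of $\ma$.
 This means that $N \geq 1$, so $\sum_x e_x^2 \geq (1 - \frac1q)^2$.
 If $f \neq g$, then also $N \leq k$, so either $L = -\frac1q$ or $0 \leq L \leq k$.
 In both cases, $L^2 - kL \leq \frac kq + \frac1{q^2}$.
 The event $f = g$ has probability at most $\frac1{cq^2}$, and there $L^2 - kL \leq q^2$.
 Therefore,
 \begin{equation}
  \label{Eq:R1}
  R_1(g) \leq k \, \EE[L] + \frac kq + \frac1{q^2} + \frac1c - \Big(1 - \frac1q\Big)^2 \leq k \, \EE[L] - 1 + \frac{k+3}c.
 \end{equation}

 Next, we use that none of the points $(x,g(x))$ is heavy.
 This means that $-\frac1q \leq \EE[e_x] \leq \frac1c - \frac1q$, so $|\EE[e_x]| \leq \frac1c$ for all $x$.
 By (\ref{Eq:s}), $\sum_x |\EE[e_x]| \leq \EE[s(f,g)] \leq 2k$.
 Therefore,
 \begin{equation}
  \label{Eq:R2}
  R_2(g) \geq \EE[L]^2 - \frac{2k}c.
 \end{equation}

 Combining (\ref{Eq:R1}) and (\ref{Eq:R2}), and recalling that $c = 10k^3$, we obtain
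 \[
  k^2 R_2(g) - R_1(g) \geq \Big( k \, \EE[L] - \frac12 \Big)^2 + \frac34 - \frac{2k^3 + k + 3}{10k^3} \geq \frac12.
 \]
 This holds for every $g \in \mb$, so Lemma~\ref{Lm:Moment} yields
 \[
  |\mb| \leq 4 \sum_{g \in V} \big( k^2 R_2(g) - R_1(g) \big)^2
  \leq 8 \sum_{g \in V} \big( k^4 R_2(g)^2 + R_1(g)^2 \big)
  \leq 64 (k^6 + k^2) q^{k-1} \leq c^2 q^{k-1}. \qedhere
 \]
\end{proof}

\section{Large intersecting families of polynomials}

\subsection{The stability result}
 \label{Sec:Stab}

We begin with the two applications of Proposition~\ref{Prop:Heavy}.

\bigskip

\noindent \textbf{Theorem~\ref{Thm:Structure}.}
\textit{Let $k \geq 3$ and let $q$ be any prime power.
If $\mf \subseteq \fq[X,Y]_k$ is intersecting, then there is a point $P$ with $|\mf \setminus \ms_P| \leq 100 k^6 q^{k-1}$.}

\begin{proof}
 Since $100k^6 = c^2$, we may assume that $|\mf| > c^2 q^{k-1}$.
 Each member of $\mf$ intersects all members of $\mf$, so Proposition~\ref{Prop:Heavy} with $\ma = \mf$ shows that $\mf$ has a heavy point $P$.

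 Now take $\ma = \mf \cap \ms_P$, so that $|\ma| > c q^{k-1} \geq c q^2$.
 A point other than $P$ lies on at most $q^{k-1} < |\ma|/c$ members of $\ms_P$.
 Hence, $P$ is the only heavy point of $\ma$.
 The members of $\mf \setminus \ms_P$ avoid $P$ and intersect all members of $\ma$, so by Proposition~\ref{Prop:Heavy} there are at most $c^2 q^{k-1}$ of them.
\end{proof}

It remains to count how much of a star is compatible with one polynomial outside it, cf.\ \cite[Lemma 4.6]{Adr25}.

\begin{lm}
 \label{Lm:One}
 A polynomial $g \notin \ms_P$ intersects exactly $m_k(q)$ members of $\ms_P$, and $m_k(q) \leq \frac23 q^k + \frac13 q^{k-2}$.
\end{lm}

\begin{proof}
 Write $P = (x_0,\alpha)$.
 The members of $\ms_P$ that intersect $g$ form the union of the $q$ sets
 \[
  T_x = \{ f \in \ms_P : f(x) = g(x) \}, \qquad x \in \Omega \setminus \{x_0\}.
 \]
 By Lemma~\ref{Lm:Interpolation}, any $j$ of these sets have $q^{k-j}$ common elements if $j \leq k$, and none if $j > k$.
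 By inclusion-exclusion, the union has size $m_k(q)$.
 Stopping after three terms gives an upper bound (Bonferroni's inequality), so
 \[
  m_k(q) \leq q^k - \binom q2 q^{k-2} + \binom q3 q^{k-3} = \frac23 q^k + \frac13 q^{k-2}. \qedhere
 \]
\end{proof}

\noindent \textbf{Theorem~\ref{Thm:Main}.}
\textit{Let $k \geq 3$ and let $q$ be any prime power.
If $\mf \subseteq \fq[X,Y]_k$ is intersecting and $|\mf| \geq \frac1{\sqrt2} q^k + 100 k^6 q^{k-1}$, then $\mf$ lies in a star.}

\begin{proof}
 Take $P$ as in Theorem~\ref{Thm:Structure}.
 Then $|\mf \cap \ms_P| \geq \frac1{\sqrt2} q^k$, which exceeds $\frac23 q^k + \frac13 q^{k-2}$ because $q > c$.
 By Lemma~\ref{Lm:One}, no polynomial outside $\ms_P$ intersects all members of $\mf \cap \ms_P$.
 Hence, $\mf \subseteq \ms_P$.
\end{proof}

\begin{rmk}
 Theorem~\ref{Thm:Main} also covers the setting of Result~\ref{Res:Affine}, where any two members of $\mf$ agree on $\fq$.
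 Such a family contains at most one polynomial from each coset of the constants, while a star $\ms_{(\infty,\alpha)}$ consists of only $q^{k-1}$ cosets.
 So the point $P$ provided by the theorem lies in $\fq \times \fq$.
\end{rmk}

\subsection{The Hilton-Milner property}
 \label{Sec:HM}

For the exact result, we show that a second polynomial outside the star costs another constant proportion of it.

\begin{lm}
 \label{Lm:Two}
 Let $g$ and $g'$ be distinct polynomials outside $\ms_P$.
 Then at least $(q-k) q^{k-1} / k^2$ members of $\ms_P$ intersect $g$ but not $g'$.
\end{lm}

\begin{proof}
 Keep the notation from the proof of Lemma~\ref{Lm:One}.
 At least $q-k$ elements $x \neq x_0$ of $\Omega$ satisfy $g(x) \neq g'(x)$.
 Fix one of them, choose $f$ uniformly at random in $T_x$, and let $N$ be the number of elements of $\Omega$ where $f$ and $g'$ agree.
 They agree neither at $x_0$ nor at $x$.
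 By Lemma~\ref{Lm:Interpolation}, we have $N \leq k$, $\EE[N] = \frac{q-1}q$ and $\EE[N(N-1)] = \frac{(q-1)(q-2)}{q^2}$.
 The product $(N-1)(N-k)$ equals $k$ if $N = 0$, and is at most $0$ otherwise.
 Thus,
 \[
  k \Pr[N = 0] \geq \EE[(N-1)(N-k)] = \frac{(q-1)(q-2)}{q^2} + \frac kq > 1.
 \]
 So at least $q^{k-1}/k$ members of $T_x$ do not intersect $g'$.
 The lemma follows by summing over $x$, as each polynomial lies in at most $k$ of the sets $T_x$.
\end{proof}

\noindent \textbf{Theorem~\ref{Thm:HM}.}
\textit{Let $k \geq 3$ and $q \geq 101 k^8$.
The largest intersecting families in $\fq[X,Y]_k$ that lie in no star are exactly the families of Hilton-Milner type, and they have $m_k(q) + 1$ members.}

\begin{proof}
 By Lemma~\ref{Lm:One}, the family of Hilton-Milner type given by $P$ and $g$ has $m_k(q) + 1$ members.
 It does not lie in $\ms_P$.
 It contains two distinct sets $T_x$, hence more than $q^{k-1}$ members of $\ms_P$, so it lies in no other star either.

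 Now let $\mf$ be any intersecting family that lies in no star, and take $P$ as in Theorem~\ref{Thm:Structure}.
 If $|\mf \setminus \ms_P| = 1$, then $\mf$ is contained in a family of Hilton-Milner type.
 Otherwise $|\mf \setminus \ms_P| \geq 2$, and Lemmas~\ref{Lm:One} and~\ref{Lm:Two} give
 \[
  |\mf| \leq m_k(q) - \frac{q-k}{k^2} q^{k-1} + 100 k^6 q^{k-1} \leq m_k(q). \qedhere
 \]
\end{proof}

\section{Conclusion}
 \label{Sec:Conclusion}

We have seen that stability for intersecting families of polynomials of degree $k \geq 3$ follows from interpolation and a second moment bound.
The argument needs four independent values of a random polynomial, so it does not recover the theorems of \cite{Adr25} on general linear codes.
It also does not apply to $k = 2$.
In that case Theorem~\ref{Thm:Structure} is false, since there are intersecting families of size about $q^2/2$ with at most $q$ members through each point, see \cite[Section 6]{Adr25}.

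For $k \geq 3$, the order $q^{k-1}$ in Theorem~\ref{Thm:Structure} is correct.
Indeed, fix three points with distinct first coordinates.
The polynomials through at least two of them form an intersecting family, which has at least $q^{k-1} - q^{k-2}$ members outside every star.
We made no attempt to optimise the constant.

\begin{prob}
 Can the factor $100k^6$ in Theorem~\ref{Thm:Structure} be replaced by a constant independent of $k$?
\end{prob}

Any improvement there would also widen the range of Theorem~\ref{Thm:HM}.

\begin{prob}
 For which $q > k \geq 3$ does the conclusion of Theorem~\ref{Thm:HM} hold?
\end{prob}

\end{document}
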